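\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Baire}{\N^\N}
\newcommand{\Bairetree}{\N^{<\N}}
\newcommand{\HN}{\mathbb{H}_{\Baire}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\AD}{\mathtt{AD}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ogd}[1]{\mathtt{OGD}^{\N}(#1)}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\concat}{\smallfrown}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

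\begin{document}

\title[The open dihypergraph dichotomy and measurability]
  {The open dihypergraph dichotomy implies Lebesgue measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove in $\ZF + \DC$ that if the $\aleph_0$-dimensional open
  dihypergraph dichotomy holds for all sets of reals, then all sets of
  reals are Lebesgue measurable. In fact, the dichotomy is equivalent to
  the statement that, for every $\sigma$-linked $\sigma$-ideal, every
  relation has a Borel uniformization off of a set in the ideal. The
  equivalence holds level by level in the projective hierarchy. It
  follows that the axiom of determinacy yields measurability and
  uniformization for all such ideals, including those of Hechler,
  eventually different, and amoeba forcing.
\end{abstract}

\keywords{Determinacy, dichotomy, measurability, sigma-linked,
  uniformization}

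\subjclass[2020]{Primary 03E15, 03E60, 28A05}

\maketitle

\section*{Introduction}

\subsection*{Basic notions}
Our base theory is $\ZF + \DC$. Countable sets carry the discrete
topology. Given a countable set $L$ and a sequence $s \in L^{<\N}$, let
$\calN_s$ be the set of extensions of $s$ in $L^\N$. The symbols
$\sqsubseteq$, $\sqsubset$, and $\concat$ stand for extension, proper
extension, and concatenation. A \emph{tree} on $L$ is a non-empty set $T
\subseteq L^{<\N}$ that is closed under initial segments, and $[T]$ is
the set of its infinite branches.

Dihypergraphs will be $\N$-dimensional unless we say otherwise, so a
\emph{dihypergraph} on a space $X$ is a set $H \subseteq X^\N$ of
non-constant sequences. It is \emph{box open} if it is a union of products
$\prod_{n \in \N} U_n$ of open sets. A set $Y \subseteq X$ is
\emph{$H$-independent} if $H \cap Y^\N = \emptyset$, and an
\emph{$\aleph_0$-coloring} of $H$ is a function from $X$ to $\N$ with
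$H$-independent fibers. A \emph{homomorphism} between dihypergraphs is a
function whose coordinatewise application sends the first into the
second. Following \cite{CMS}, we put
\[
  \HN = \bigcup_{t \in \Bairetree} \prod_{n \in \N} \calN_{t \concat (n)},
\]
and write $\ogd{\Gamma}$ for the \emph{open dihypergraph dichotomy} for
$\Gamma$: every box-open dihypergraph on a space in $\Gamma$ either has
an $\aleph_0$-coloring or admits a continuous homomorphism from $\HN$.

Call a class $\Gamma$ of subsets of Polish spaces \emph{suitable} if it
contains the Borel sets and is closed under finite unions, finite
intersections, continuous preimages, and universal quantification over
Polish spaces. The main examples are the class of all such subsets, the
class of projective sets, and the classes $\mathbf{\Pi}^1_n$ for $n \ge
1$.

By a \emph{$\sigma$-ideal} on a Polish space $X$, we mean a non-empty
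family $\calI$ of proper subsets of $X$ that is closed under subsets and
countable unions, and each of whose elements lies in a Borel element. A
subset of $X$ is \emph{$\calI$-positive} if it is not in $\calI$, and
\emph{$\calI$-measurable} if its symmetric difference with some Borel set
is in $\calI$. A family of sets is \emph{linked} if the intersection of
any two of them, distinct or not, is $\calI$-positive. The ideal $\calI$
is \emph{$\sigma$-linked} if the $\calI$-positive Borel sets form a
countable union of linked families. The meager ideal and the null ideals
of Borel probability measures are $\sigma$-linked, as are the ideals
associated with Hechler, eventually different, and amoeba forcing.

A set $R \subseteq X \times Y$ is \emph{$\calI$-uniformizable} if there
are a Borel set $B \subseteq X$ and a Borel function $f \colon B \to Y$
such that $\mathrm{graph}(f) \subseteq R$ and $\proj_X(R) \setminus B \in
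\calI$. The projection of such a set is $\calI$-measurable.

\subsection*{Motivation}
In Solovay's model \cite{Solovay}, every set of reals has the perfect set
property, has the Baire property, and is Lebesgue measurable, and every
relation has Borel uniformizations off of a meager set and off of a null
set. The same is true under the axiom of determinacy, or $\AD$, where the
three regularity properties are traditionally obtained from three
different games (see \cite{MS} for measurability).

In \cite{CMS}, Carroy, Miller, and Soukup isolated the open dihypergraph
dichotomy, an infinite-dimensional form of Feng's open graph dichotomy
\cite{Feng}. They proved it for analytic spaces, and for arbitrary
subspaces of analytic spaces under $\AD$, by the arguments that give the
perfect set theorem. They then derived from it the Hurewicz,
Kechris--Louveau--Woodin, and Jayne--Rogers theorems, along with the
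level-two results of Lecomte and Zelen\'y, and asked how much further the
method reaches. In \cite{SS}, Schlicht and Szir\'aki extended the
dichotomy to generalized Baire spaces and added to its consequences,
among them the Baire property.

These applications are all on the category side of the subject. This is
to be expected: closures of independent sets are independent, so the
dichotomy speaks only of $\sigma$-ideals generated by closed sets, and the
null ideal is not of this kind. There are further reasons to expect
measure to be out of reach. The statement that all sets have the Baire
property does not imply that all sets are Lebesgue measurable
\cite{Shelah}, and the open graph dichotomy for all sets is compatible
with the existence of a non-principal ultrafilter on $\N$ \cite{DT}.

A related question concerns the strength of $\AD$ itself. Khomskii
\cite{Khomskii} asked whether determinacy implies that all sets are
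regular with respect to every $\sigma$-ideal whose quotient forcing is
proper. Ikegami \cite{Ikegami} proved this from $\AD_\R$, and from
$\AD^+$ under a definability assumption on the ideal. The obstacle to
using $\AD$ alone, even for ccc ideals, is that the moves in the relevant
Banach--Mazur games are real numbers.

Here we show that the open dihypergraph dichotomy implies Lebesgue
measurability. Thus a single dichotomy yields all of the conclusions of
Solovay's theorem listed above. We also identify its strength exactly,
and answer Khomskii's question from $\AD$ for all $\sigma$-linked ideals,
with no definability assumption. To our knowledge, these results are new.

\subsection*{The underlying equivalence}
Each filter $\calD$ on $\N$ gives rise to a $\sigma$-linked
$\sigma$-ideal $\calM_\calD$ on $\Baire$, the meager ideal of the topology
associated with Mathias--Prikry forcing (see \S\ref{filters}). Our main
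result is as follows.

\begin{maintheorem}
  Suppose that $\Gamma$ is suitable. Then the following are equivalent:
  \begin{enumerate}
    \item The dichotomy $\ogd{\Gamma}$ holds.
    \item For all Polish spaces $X$ and $Y$ and all $\sigma$-linked
      $\sigma$-ideals $\calI$ on $X$, every subset of $X \times Y$ in
      $\Gamma$ is $\calI$-uniformizable.
    \item For all Polish spaces $Y$ and all filters $\calD$ on $\N$, every
      subset of $\Baire \times Y$ in $\Gamma$ is
      $\calM_\calD$-uniformizable.
  \end{enumerate}
\end{maintheorem}

The proof that (1) implies (2) uses the dichotomy twice. The first
application is to a given $\calI$-positive set. It produces an analytic
subset that need not be $\calI$-positive, but which looks so from the
point of view of countably many Borel sets fixed in advance. The second
application is to the space of \emph{all} trees coding analytic subsets of
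the given set. It glues these approximations into a single one that looks
$\calI$-positive to every Borel set at once.

In \S\ref{closed}, we recast the dichotomy as a covering theorem in the
style of Solecki. In \S\ref{trees}, we use it to prove a compactness
theorem for trees, which performs the gluing. In \S\ref{uniformization},
we prove that (1) implies (2). That (2) implies (3) is immediate from
Proposition \ref{filters:ideal}, and we prove that (3) implies (1) in
\S\ref{filters}.

\subsection*{Applications}
In \S\ref{applications}, we deduce that $\ogd{\mathbf{\Pi}^1_n}$ implies
the universal measurability of all $\mathbf{\Sigma}^1_{n+1}$ sets, and
record the consequence for $\AD$. We then obtain results for ideals that
are not ccc: the dichotomy implies capacitability for strongly
subadditive capacities, inner regularity of Hausdorff dimension, and the
existence of dominating analytic subsets of dominating sets.

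We do not settle whether the dichotomy for all sets implies the Ramsey
property, or the analogs of the results of \cite{CMS} at the third level
of the Borel hierarchy. The theorem turns both into questions about
$\sigma$-linked forcing.

\section{Covering by closed sets} \label{closed}

We will only use the dichotomy through the following consequence. For
analytic sets, it is a form of Solecki's covering theorem \cite{Solecki},
and the dihypergraph in its proof is a variant of the one associated with
a $\sigma$-ideal in \cite[\S6]{CMS}.

\begin{proposition}[$\ogd{\Gamma}$] \label{closed:cover}
  Suppose that $X \in \Gamma$ is a separable metric space and $\calF$ is
  a family of closed subsets of $X$, no countable subfamily of which
  covers $X$. Then there is a continuous function $\phi \colon \Baire \to
  X$ such that no set of the form $\phi(\calN_t)$ is contained in an
  element of $\calF$.
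\end{proposition}

\begin{proof}
  If some point is in no element of $\calF$, then a constant function
  works. So suppose that $\calF$ covers $X$. Let $H$ consist of those
  sequences in $X^\N$ whose set of cluster points is not contained in an
  element of $\calF$. No such sequence is constant. Moving the
  $n^{\text{th}}$ term of a sequence by less than $1/(n+1)$, for all $n
  \in \N$, does not change its cluster points, so $H$ is a box-open
  dihypergraph.

  If $Y \subseteq X$ is non-empty, then $\overline{Y}$ is the set of
  cluster points of any sequence that lists each element of a countable
  dense subset of $Y$ infinitely often. So every non-empty
  $H$-independent set is contained in an element of $\calF$, thus $H$ has
  no $\aleph_0$-coloring. Let $\phi$ be a continuous homomorphism from
  $\HN$ to $H$. Given $t \in \Bairetree$, pick $b_n \in \calN_{t \concat
  (n)}$ for all $n \in \N$. Then $(\phi(b_n))_{n \in \N}$ is in $H$ and
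  its cluster points are in $\overline{\phi(\calN_t)}$, so no element of
  $\calF$ contains $\phi(\calN_t)$.
\end{proof}

\section{A compactness theorem for trees} \label{trees}

A \emph{requirement} on a countable set $L$ is a pair $(s, S)$, where $s
\in L^{<\N}$ and $S \subseteq L$. A tree $T$ on $L$ \emph{meets} $(s, S)$
if
\[
  s \in T \implies \exists \ell \in S \ \ s \concat (\ell) \in T.
\]
Given $A \subseteq L^\N$, we say that a set of requirements is
\emph{satisfiable in $A$} if there is a tree $T$ that meets all of them
and for which $[T] \subseteq A$.

\begin{theorem}[$\ogd{\Gamma}$] \label{trees:compactness}
  Suppose that $\Gamma$ is suitable, $L$ is a countable set, $A \subseteq
  L^\N$ is in $\Gamma$, and $\calR$ is a set of requirements on $L$. If
  every countable subset of $\calR$ is satisfiable in $A$, then so is
  $\calR$.
\end{theorem}

\begin{proof}
  Let $\calT$ be the set of trees $T$ on $L$ for which $[T] \subseteq A$,
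  viewed as a subspace of $2^{L^{<\N}}$. A tree $T$ is in $\calT$ if and
  only if $\forall a \in L^\N \ (a \notin [T] \text{ or } a \in A)$, so
  $\calT \in \Gamma$. For each requirement in $\calR$, the trees in
  $\calT$ that fail to meet it form a closed subset of $\calT$, and our
  hypothesis says that no countable family of these sets covers $\calT$.
  Proposition \ref{closed:cover} therefore provides a continuous function
  $\phi \colon \Baire \to \calT$ such that
  \begin{equation} \tag{$\dagger$}
    \forall t \in \Bairetree \ \forall (s, S) \in \calR \ \exists b \in
      \calN_t \ \ \phi(b) \text{ meets } (s, S).
  \end{equation}

  We now define a tree $T$ on $L$ level by level, together with sequences
  $t_s \in \Bairetree$, for $s \in T$, such that $s \in \phi(b)$ for all
  $b \in \calN_{t_s}$. Set $t_\emptyset = \emptyset$. Given $s \in T$ and
  $\ell \in L$, put $s \concat (\ell)$ into $T$ if and only if there
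  exists $b \in \calN_{t_s}$ with $s \concat (\ell) \in \phi(b)$. In this
  case, the continuity of $\phi$ allows us to choose $t_{s \concat
  (\ell)} \sqsupset t_s$ such that $s \concat (\ell) \in \phi(b)$ for all
  $b \in \calN_{t_{s \concat (\ell)}}$.

  To see that $T$ meets every $(s, S) \in \calR$, suppose that $s \in T$,
  and use $(\dagger)$ to find $b \in \calN_{t_s}$ for which $\phi(b)$
  meets $(s, S)$. As $s \in \phi(b)$, there exists $\ell \in S$ with $s
  \concat (\ell) \in \phi(b)$, so $s \concat (\ell) \in T$.

  To see that $[T] \subseteq A$, suppose that $a \in [T]$, and set $b =
  \bigcup_{n \in \N} t_{a \upharpoonright n}$. Then $a \upharpoonright n
  \in \phi(b)$ for all $n \in \N$, so $a \in [\phi(b)] \subseteq A$.
\end{proof}

\section{Sigma-linked ideals} \label{uniformization}

Throughout this section, fix a $\sigma$-linked $\sigma$-ideal $\calI$ on a
Polish space $X$, as well as non-empty linked families $\calP_k$, for $k
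\in \N$, whose union is the family of $\calI$-positive Borel sets. By
enlarging them, we can assume that if $B \in \calP_k$, $C$ is Borel, and
$B \setminus C \in \calI$, then $C \in \calP_k$. Call a set $Z \subseteq
X$ \emph{$k$-large} if all of its Borel supersets are in $\calP_k$. We
first collect some standard facts.

\begin{proposition} \label{uniformization:basic}
  The following hold:
  \begin{enumerate}
    \item Every $\calI$-positive set is $k$-large for some $k \in \N$.
    \item Every $k$-large set intersects every element of $\calP_k$.
    \item Every family $\calB$ of Borel subsets of $X$ has a countable
      subfamily whose union $C$ satisfies $B \setminus C \in \calI$ for
      all $B \in \calB$.
    \item If $Y$ is a Polish space, then every analytic subset of $X
      \times Y$ is $\calI$-uniformizable.
  \end{enumerate}
\end{proposition}

\begin{proof}
  To see (1), suppose that $Z$ has a Borel superset $B_k \notin \calP_k$
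  for each $k \in \N$. Then $\bigcap_{k \in \N} B_k$ is in no $\calP_k$,
  so $Z \in \calI$. For (2), it is enough to note that $\calP_k$ cannot
  contain both a set and its complement.

  To see (3), recursively choose $B_k \in \calB$ with $B_k \setminus
  \bigcup_{j < k} B_j \in \calP_k$ if possible, and set $B_k = \emptyset$
  otherwise. Put $C = \bigcup_{k \in \N} B_k$. If $B \in \calB$ and $B
  \setminus C \in \calP_k$, then $B \setminus \bigcup_{j < k} B_j \in
  \calP_k$, so the choice at stage $k$ was possible. But then $B
  \setminus C$ and $B_k \setminus \bigcup_{j < k} B_j$ are disjoint
  elements of $\calP_k$, which is impossible.

  To see (4), apply (3) to the family of Borel sets disjoint from a given
  set $Z \subseteq X$. This yields a Borel set $Z' \supseteq Z$ such that
  every $\calI$-measurable subset of $Z' \setminus Z$ is in $\calI$. By
  the Szpilrajn-Marczewski theorem \cite[Theorem 29.13]{Kechris}, the
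  $\calI$-measurable sets are therefore closed under the Souslin
  operation, so they include the analytic sets. The Jankov--von Neumann
  theorem \cite[Theorem 18.1]{Kechris} now shows that every analytic
  subset of $X \times Y$ is uniformized by an $\calI$-measurable
  function. Such a function becomes Borel, with Borel domain, upon removing
  a Borel set in $\calI$.
\end{proof}

The next result is the heart of the paper.

\begin{proposition}[$\ogd{\Gamma}$] \label{uniformization:reflection}
  Suppose that $\Gamma$ is suitable, $A \subseteq \Baire$ is in $\Gamma$,
  $\pi \colon \Baire \to X$ is continuous, and $\pi(A) \notin \calI$. Then
  there is an analytic set $A' \subseteq A$ for which $\pi(A') \notin
  \calI$.
\end{proposition}

\begin{proof}
  Set $L = \Bairetree \times \N$, and let $A^*$ be the set of sequences
  $((s_n, k_n))_{n \in \N} \in L^\N$ such that $s_n \sqsubset s_{n+1}$ for
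  all $n \in \N$ and $\bigcup_{n \in \N} s_n \in A$. The suitability of
  $\Gamma$ ensures that $A^* \in \Gamma$.

  For each sequence $\mathbf{B} = (B_n)_{n \in \N}$ of Borel subsets of
  $X$, define
  \[
    S_\mathbf{B} = \{ (s, k) \in L \mid \exists n \in \N \ (B_n \in
      \calP_k \text{ and } B_n \cap \pi(\calN_s) \neq \emptyset) \}.
  \]
  Let $\calR$ consist of the requirement $(\emptyset, L)$, along with all
  requirements $(\sigma, S_\mathbf{B})$ such that $\sigma \in L^{<\N}$ is
  non-empty and $\bigcup_{n \in \N} B_n \in \calP_k$, where $(s, k)$ is
  the last entry of $\sigma$.

  \begin{lemma} \label{uniformization:countable}
    Every countable set $\calR_0 \subseteq \calR$ is satisfiable in $A^*$.
  \end{lemma}

  \begin{proof}
    For each requirement in $\calR_0$ other than $(\emptyset, L)$, choose
    a sequence $\mathbf{B}$ witnessing that it is in $\calR$. Only
    countably many Borel sets appear in the chosen sequences, so there is
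    a Polish topology $\tau$ on $\Baire$, finer than the usual one, in
    which their preimages under $\pi$ are clopen (see \cite[\S13.A]
    {Kechris}). As $\Gamma$ is closed under continuous preimages, $A$ is
    still in $\Gamma$ when viewed as a subset of $(\Baire, \tau)$. Apply
    Proposition \ref{closed:cover} to the family of relatively
    $\tau$-closed sets $K \subseteq A$ with $\pi(K) \in \calI$. We obtain
    a $\tau$-continuous function $\phi \colon \Baire \to A$ such that
    $\pi(K_t) \notin \calI$ for all $t \in \Bairetree$, where $K_t$ is the
    $\tau$-closure of $\phi(\calN_t)$ in $A$.

    Say that $t \in \Bairetree$ \emph{fits} $(s, k) \in L$ if
    $\phi(\calN_t) \subseteq \calN_s$ and $\pi(K_t)$ is $k$-large. We
    define a tree $T$ on $L$ level by level, together with sequences
    $t_\sigma \in \Bairetree$ for $\sigma \in T$. Set $t_\emptyset =
    \emptyset$. Given $\sigma \in T$, put $\sigma \concat ((s', k'))$ into
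    $T$ if and only if some proper extension of $t_\sigma$ fits $(s',
    k')$, and $s \sqsubset s'$ for every entry $(s, k)$ of $\sigma$. In
    this case, let $t_{\sigma \concat ((s', k'))}$ be such an extension.

    If $\ell = ((s_n, k_n))_{n \in \N}$ is a branch through $T$, then
    $\bigcup_{n \in \N} s_n = \phi(\bigcup_{n \in \N} t_{\ell
    \upharpoonright n}) \in A$, so $[T] \subseteq A^*$. By Proposition
    \ref{uniformization:basic}(1), every sequence in $\Bairetree$ fits a
    pair of the form $(\emptyset, k)$, so $T$ meets $(\emptyset, L)$.

    Now let $(\sigma, S_\mathbf{B})$ be another requirement in $\calR_0$,
    where $\mathbf{B}$ is the chosen witness. Suppose that $\sigma \in T$,
    and let $(s, k)$ be the last entry of $\sigma$. Then
    $\pi(K_{t_\sigma})$ is $k$-large and $\bigcup_{n \in \N} B_n \in
    \calP_k$, so Proposition \ref{uniformization:basic}(2) yields $n \in
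    \N$ for which $K_{t_\sigma}$ intersects $\pi^{-1}(B_n)$. As the latter
    set is $\tau$-open, it contains $\phi(b)$ for some $b \in
    \calN_{t_\sigma}$. Fix $s'$ with $s \sqsubset s' \sqsubset \phi(b)$,
    and then $t$ with $t_\sigma \sqsubset t \sqsubset b$ and
    \[
      \phi(\calN_t) \subseteq \calN_{s'} \cap \pi^{-1}(B_n).
    \]
    As $\pi^{-1}(B_n)$ is also $\tau$-closed, it follows that $\pi(K_t)
    \subseteq B_n$. Fix $k' \in \N$ for which $\pi(K_t)$ is $k'$-large.
    Then $t$ fits $(s', k')$, so $\sigma \concat ((s', k')) \in T$.
    Moreover, $B_n \in \calP_{k'}$ and $\pi(\phi(b)) \in B_n \cap
    \pi(\calN_{s'})$, so $(s', k') \in S_\mathbf{B}$.
  \end{proof}

  By Theorem \ref{trees:compactness}, there is a tree $T$ that meets every
  requirement in $\calR$ and for which $[T] \subseteq A^*$. Then
  \[
    \textstyle A' = \{ \bigcup_{n \in \N} s_n \mid ((s_n, k_n))_{n \in \N}
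      \in [T] \}
  \]
  is an analytic subset of $A$. To see that $\pi(A') \notin \calI$, it is
  enough to show that $\pi(A')$ intersects every Borel set $B \subseteq X$
  whose complement is in $\calI$. Note that such a set is in every
  $\calP_k$.

  Fix a closed set $F \subseteq \Baire$ and a continuous bijection $f
  \colon F \to B$. The sets $B_u = f(F \cap \calN_u)$, for $u \in
  \Bairetree$, are Borel (see \cite[Theorems 13.7 and 15.1]{Kechris}). We
  recursively find $(s_n, k_n) \in L$ and $u_n \in \N^n$ such that the
  following hold for all $n \in \N$:
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}
    \item $\sigma_n = ((s_m, k_m))_{m \le n}$ is in $T$.
    \item $B_{u_n} \in \calP_{k_n}$.
    \item $u_n \sqsubset u_{n+1}$ and $B_{u_{n+1}} \cap
      \pi(\calN_{s_{n+1}}) \neq \emptyset$.
  \end{enumerate}
  We can start because $T$ meets $(\emptyset, L)$ and $B_\emptyset = B$.
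  Given $\sigma_n$ and $u_n$, set $\mathbf{B} = (B_{u_n \concat (j)})_{j
  \in \N}$. The union of this sequence is $B_{u_n}$, so condition (b)
  ensures that $(\sigma_n, S_\mathbf{B}) \in \calR$. As $T$ meets this
  requirement, there exists $(s_{n+1}, k_{n+1}) \in S_\mathbf{B}$ with
  $\sigma_n \concat ((s_{n+1}, k_{n+1})) \in T$. Set $u_{n+1} = u_n
  \concat (j)$, where $j$ witnesses that $(s_{n+1}, k_{n+1}) \in
  S_\mathbf{B}$.

  Put $a = \bigcup_{n \in \N} s_n$ and $c = \bigcup_{n \in \N} u_n$.
  Condition (a) ensures that $a \in A'$. Condition (c) yields $a_n \in
  \calN_{s_{n+1}}$ and $c_n \in F \cap \calN_{u_{n+1}}$ with $\pi(a_n) =
  f(c_n)$ for all $n \in \N$. As $a_n \to a$ and $c_n \to c$, it follows
  that $c \in F$ and $\pi(a) = f(c) \in B$.
\end{proof}

An exhaustion argument now gives the main implication.

\begin{theorem}[$\ogd{\Gamma}$] \label{uniformization:main}
  Suppose that $\Gamma$ is suitable, $Y$ is a Polish space, and $R
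  \subseteq X \times Y$ is in $\Gamma$. Then $R$ is $\calI$-uniformizable.
\end{theorem}

\begin{proof}
  Let $\calB$ be the family of Borel subsets of $X$ on which there is a
  Borel function whose graph is contained in $R$. It is closed under
  countable unions, so Proposition \ref{uniformization:basic}(3) yields
  $C \in \calB$ such that $B \setminus C \in \calI$ for all $B \in \calB$.
  Suppose, towards a contradiction, that $\proj_X(R) \setminus C \notin
  \calI$. Fix a continuous surjection $\rho \colon \Baire \to X \times Y$,
  and apply Proposition \ref{uniformization:reflection} to $A =
  \rho^{-1}(R \setminus (C \times Y))$ and $\pi = \proj_X \circ \rho$. We
  obtain an analytic subset $\rho(A')$ of $R \setminus (C \times Y)$ whose
  projection is $\calI$-positive. By Proposition
  \ref{uniformization:basic}(4), this projection contains an
  $\calI$-positive element of $\calB$. As it is disjoint from $C$, this
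  contradicts the choice of $C$.
\end{proof}

\section{Filters} \label{filters}

Suppose that $\calD$ is a proper filter on $\N$. For all $s \in
\Bairetree$ and $D \in \calD$, define
\[
  \calN_{s, D} = \{ g \in \calN_s \mid \forall n \ge |s| \ \ g(n) \in D \}.
\]
These sets form a basis for a topology $\tau_\calD$ on $\Baire$ that is
finer than the usual one. Let $\calM_\calD$ be the family of
$\tau_\calD$-meager sets. The term \emph{Borel} will continue to refer to
the usual topology.

\begin{proposition} \label{filters:ideal}
  The family $\calM_\calD$ is a $\sigma$-linked $\sigma$-ideal.
\end{proposition}

\begin{proof}
  Each $\calN_{s, D}$ is non-empty and closed in the usual topology, so
  every decreasing sequence of sets $\calN_{s_k, D_k}$ with $|s_k| \to
  \infty$ has non-empty intersection. It follows that $\tau_\calD$ is a
  Baire topology, so no $\calN_{s, D}$ is in $\calM_\calD$.

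  Suppose that $M$ is $\tau_\calD$-nowhere dense. For each $s \in
  \Bairetree$ for which it is possible, choose a set $\calN_{s, D}$
  disjoint from $M$. As $\calN_{s, D} \cap \calN_{s, D'} = \calN_{s, D
  \cap D'}$, the union of the chosen sets is $\tau_\calD$-dense. Its
  complement is therefore a $\tau_\calD$-nowhere dense Borel superset of
  $M$. So every element of $\calM_\calD$ lies in a Borel element.

  Borel sets have the Baire property with respect to $\tau_\calD$, so each
  $\calM_\calD$-positive Borel set is $\tau_\calD$-comeager in some
  $\calN_{s, D}$. Those that can be assigned the same $s$ form a linked
  family.
\end{proof}

These ideals are enough to recover the dichotomy.

\begin{theorem} \label{filters:converse}
  Suppose that $\Gamma$ is suitable and that, for all Polish spaces $Y$
  and filters $\calD$ on $\N$, every subset of $\Baire \times Y$ in
  $\Gamma$ is $\calM_\calD$-uniformizable. Then $\ogd{\Gamma}$ holds.
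\end{theorem}

\begin{proof}
  Suppose that $Y$ is a Polish space, $X \subseteq Y$ is in $\Gamma$, and
  $H$ is a box-open dihypergraph on $X$. Fix an enumeration $(U_n)_{n \in
  \N}$ of a basis for $Y$ with $U_0 = \emptyset$. Call a set $Z \subseteq
  X$ \emph{small} if it is a finite union of $H$-independent sets, and in
  this case define $D_Z = \{ n \in \N \mid U_n \cap Z = \emptyset \}$.
  These sets contain $0$ and are closed under finite intersections, so
  they form a base for a proper filter $\calD$. The set
  \[
    R = \{ (g, x) \in \Baire \times X \mid x \in U_{g(n)} \text{ for
      infinitely many } n \in \N \}
  \]
  is in $\Gamma$. There are two cases.

  Suppose first that $\proj_{\Baire}(R)$ is covered by
  $\tau_\calD$-nowhere dense sets $M_k$, for $k \in \N$. By closing off,
  we obtain a countable family $\calZ$ of small sets, containing
  $\emptyset$, such that for all $k \in \N$, $s \in \Bairetree$, and $Z
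  \in \calZ$, there exist $s' \sqsupseteq s$ and $Z' \in \calZ$ with
  $\calN_{s', D_{Z'}} \subseteq \calN_{s, D_Z} \setminus M_k$. We claim
  that $X \subseteq \bigcup_{Z \in \calZ} \overline{Z}$. Otherwise, fix a
  point $x \in X$ outside of this union, and set $s_0 = \emptyset$ and
  $Z_0 = \emptyset$. Given $s_k$ and $Z_k \in \calZ$, the fact that $x
  \notin \overline{Z_k}$ yields $n_k \in D_{Z_k}$ with $x \in U_{n_k}$.
  Choose $s_{k+1} \sqsupseteq s_k \concat (n_k)$ and $Z_{k+1} \in \calZ$
  such that
  \[
    \calN_{s_{k+1}, D_{Z_{k+1}}} \subseteq \calN_{s_k \concat (n_k),
      D_{Z_k}} \setminus M_k \subseteq \calN_{s_k, D_{Z_k}}.
  \]
  Then $g = \bigcup_{k \in \N} s_k$ is in none of the sets $M_k$, although
  $(g, x) \in R$. This contradiction proves the claim. As $H$ is box open,
  the closure in $X$ of an $H$-independent set is $H$-independent, so $H$
  has an $\aleph_0$-coloring.

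  Suppose now that $\proj_{\Baire}(R) \notin \calM_\calD$. Then there are
  a Borel set $B \notin \calM_\calD$ and a Borel function $f \colon B \to
  Y$ whose graph is contained in $R$. If $Z \subseteq X$ is
  $H$-independent and $f(g) \in Z$, then $g(n) \notin D_Z$ for infinitely
  many $n \in \N$. So $f^{-1}(Z)$ is disjoint from the $\tau_\calD$-dense
  open set $\bigcup_{s \in \Bairetree} \calN_{s, D_Z}$. It follows that
  the restriction of $H$ to the analytic set $f(B) \subseteq X$ has no
  $\aleph_0$-coloring. The dichotomy holds for analytic Hausdorff spaces
  \cite[Theorem 1.1]{CMS}, so there is a continuous homomorphism from
  $\HN$ to $H$.
\end{proof}

\section{Measure, capacity, and domination} \label{applications}

We start with the result in the title.

\begin{theorem}[$\ogd{\Gamma}$] \label{applications:measure}
  Suppose that $\Gamma$ is suitable, $X$ and $Y$ are Polish spaces, $\mu$
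  is a Borel probability measure on $X$, and $R \subseteq X \times Y$ is
  in $\Gamma$. Then $\proj_X(R)$ is $\mu$-measurable, and $R$ has a Borel
  uniformization on $\mu$-almost all of it.
\end{theorem}

\begin{proof}
  Fix a countable basis for $X$ that is closed under finite unions. For
  each basic set $U$, the Borel sets $B$ with $\mu(B \cap U) > \mu(U)/2$
  form a linked family. By the outer regularity of $\mu$, every Borel set
  of positive measure is in such a family. So the null ideal of $\mu$ is
  $\sigma$-linked, and Theorem \ref{uniformization:main} applies.
\end{proof}

Thus the dichotomy for all sets of reals implies that all sets of reals
are Lebesgue measurable, and $\ogd{\mathbf{\Pi}^1_n}$ implies that all
$\mathbf{\Sigma}^1_{n+1}$ sets are. The latter is classical when $n = 1$,
in which case the perfect set property is enough. By \cite{DT}, the former
is not provable from the open graph dichotomy for all sets, granted the
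large cardinals used there.

More generally, suppose that $\bbP$ is a $\sigma$-linked partial order and
$\dot{g}$ is a $\bbP$-name for an element of a Polish space $Z$. Let
$\calI_{\dot{g}}$ be the $\sigma$-ideal generated by the Borel sets $B
\subseteq Z$ for which $\Vdash_\bbP \dot{g} \notin B$. It is
$\sigma$-linked, since for each linked set $Q \subseteq \bbP$, the Borel
sets that some element of $Q$ forces to contain $\dot{g}$ form a linked
family. This covers the Hechler, eventually different, and amoeba ideals,
as well as the Mathias and Laver ideals of an arbitrary filter.

\begin{theorem}[$\AD$] \label{applications:ad}
  Suppose that $X$ and $Y$ are Polish spaces and $\calI$ is a
  $\sigma$-linked $\sigma$-ideal on $X$. Then every subset of $X$ is
  $\calI$-measurable, and every subset of $X \times Y$ is
  $\calI$-uniformizable.
\end{theorem}

\begin{proof}
  By \cite[Theorem 1.3]{CMS}, $\AD$ implies the dichotomy for the
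  restriction of a box-open dihypergraph on a Polish space to an arbitrary
  subset. Every box-open dihypergraph $H$ on a subspace $A$ of a Polish
  space is such a restriction: take the non-constant sequences that lie in
  some product $\prod_{n \in \N} U_n$ of open sets with $\prod_{n \in \N}
  (U_n \cap A) \subseteq H$. So Theorem \ref{uniformization:main} applies
  to the class of all sets.
\end{proof}

Uniformization over a $\sigma$-linked forcing also gives information about
ideals that are far from ccc. We illustrate this first with the amoeba
forcing of Martin and Solovay \cite{MartinSolovay}. A \emph{weight} is a
function $w$ from the subsets of $\N$ to $[0, \infty]$ such that
$w(\emptyset) = 0$, each $w(b)$ is the supremum of the weights of the
finite subsets of $b$, and
\[
  w(a \cup b) + w(a \cap b) \le w(a) + w(b)
\]
for all $a, b \subseteq \N$. Given a weight $w$ and a sequence $(U_n)_{n
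\in \N}$ of Borel subsets of a Polish space $X$, set $U_b = \bigcup_{n \in
b} U_n$ for $b \subseteq \N$, and $c(A) = \inf \{ w(b) \mid A \subseteq
U_b \}$ for $A \subseteq X$.

\begin{theorem}[$\ogd{\Gamma}$] \label{applications:capacity}
  Suppose that $\Gamma$ is suitable, $X$ and $c$ are as above, and $A
  \subseteq X$ is in $\Gamma$. Then there is an analytic set $A' \subseteq
  A$ for which $c(A') = c(A)$.
\end{theorem}

\begin{proof}
  It is enough to find, for each rational $r$ with $0 < r < c(A)$, an
  analytic set $A' \subseteq A$ with $c(A') \ge r$. Order $\bbP = \{ b
  \subseteq \N \mid w(b) < r \}$ by reverse inclusion. For each finite set
  $a \in \bbP$, define $Q_a = \{ b \in \bbP \mid a \subseteq b \text{ and
  } 2w(b) - w(a) < r \}$. These sets cover $\bbP$, and if $b, b' \in Q_a$,
  then $w(b \cup b') \le w(b) + w(b') - w(a) < r$. So $\bbP$ is
  $\sigma$-linked. Let $\dot{g}$ be a name for the union of the generic
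  filter. It is forced to lie in the compact space $Z = \{ g \subseteq \N
  \mid w(g) \le r \}$.

  The set $R = \{ (g, x) \in Z \times A \mid x \notin U_g \}$ is in
  $\Gamma$, and its projection is $Z$, since $r < c(A)$. Theorem
  \ref{uniformization:main} therefore yields a Borel set $B \subseteq Z$
  with $Z \setminus B \in \calI_{\dot{g}}$ and a Borel function $f \colon
  B \to A$ such that $f(g) \notin U_g$ for all $g \in B$. Set $A' = f(B)$.
  Every $b \in \bbP$ forces that $b \subseteq \dot{g}$, so there exists $g
  \in B$ with $b \subseteq g$, in which case $f(g) \in A' \setminus U_b$.
  Hence $c(A') \ge r$.
\end{proof}

Suppose that $\gamma$ is an outer regular, strongly subadditive capacity
on $X$. If $(U_n)_{n \in \N}$ enumerates a basis and $w(b) = \gamma(U_b)$,
then $c = \gamma$. In conjunction with Choquet's theorem
\cite[Theorem 30.13]{Kechris}, Theorem \ref{applications:capacity}
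therefore shows that every set in $\Gamma$ is $\gamma$-capacitable. If
instead $(U_n)_{n \in \N}$ enumerates the rational balls in $\R^d$, $\alpha
> 0$, and $w(b) = \sum_{n \in b} \mathrm{diam}(U_n)^\alpha$, then $c$ has
the same null sets as $\alpha$-dimensional Hausdorff measure. So every
subset of $\R^d$ in $\Gamma$ has an analytic subset of the same Hausdorff
dimension. Under $\AD$, results of these two kinds were previously obtained
from games designed for the purpose (see \cite{Busch}, \cite{Zapletal},
and \cite{CFJ}).

Finally, write $g \le^* h$ if $g(n) \le h(n)$ for all but finitely many $n
\in \N$. A set $A \subseteq \Baire$ is \emph{dominating} if it is cofinal
with respect to $\le^*$.

\begin{theorem}[$\ogd{\Gamma}$] \label{applications:dominating}
  Suppose that $\Gamma$ is suitable and $A \subseteq \Baire$ is a
  dominating set in $\Gamma$. Then $A$ has a dominating analytic subset.
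\end{theorem}

\begin{proof}
  Let $\dot{g}$ be the usual name for a Hechler real. Applying Theorem
  \ref{uniformization:main} to $\{ (g, x) \in \Baire \times A \mid g \le^*
  x \}$, we obtain a Borel set $B \subseteq \Baire$ whose complement is in
  $\calI_{\dot{g}}$ and a Borel function $f \colon B \to A$ with $g \le^*
  f(g)$ for all $g \in B$. For each $h \in \Baire$, it is forced that $h
  \le^* \dot{g}$, so there exists $g \in B$ with $h \le^* g$. Hence $f(B)$
  is dominating.
\end{proof}

\end{document}
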